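\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exact tests and the number of clusters needed for stepped wedge designs with multivariate continuous outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Power formulas for stepped wedge cluster randomized trials (SW-CRTs) with $L$ outcomes use the variance that would apply if all intracluster correlation coefficients (ICCs) were known. We ask how many additional clusters are needed when the ICCs are estimated and the type I error rate must be controlled in finite samples. Under the multivariate linear mixed model, we prove that every valid test in a standard design with $I$ clusters and $T$ periods loses at least $\{(T-1)/(2T)\}\min(L-1,I)$ clusters in the worst case. An explicit test loses at most $L/2+O(\sqrt I\log I)$. The price of an endpoint is therefore between a third and a half of a cluster, and tends to a half as $T$ grows. We also give a test with an exact Student distribution and an exact power formula, whose loss is bounded independently of $I$. Its analysis rests on a new inequality for the joint power of separately studentized statistics, which holds for any number of co-primary endpoints and any nonsingular correlation matrix. The results cover general treatment schedules and closed cohorts.
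\end{abstract}

\section{Introduction}

In a stepped wedge cluster randomized trial (SW-CRT), clusters switch from control to intervention at randomly assigned times. The intervention effect can be estimated both within and between clusters. A linear mixed model combines the two estimates with weights that depend on the intracluster correlation coefficients (ICCs) \cite{HH,Hooper,GH}. Many such trials have few clusters, so the weights are estimated imprecisely. Small-sample tests have mostly been assessed by simulation \cite{Ford,Tong}.

The difficulty grows with the number of outcomes $L$, because the weights become $L\times L$ matrices. Following work on parallel designs \cite{Yang}, Davis-Plourde, Taljaard and Li \cite{DTL} derived the covariance matrix of the intervention effect estimators under a multivariate linear mixed model (MLMM). They used it to compute the power of the intersection-union (IU) test for co-primary endpoints. Their formula treats the weights as known, and allows for estimation through a $t$ reference distribution with $I-2L$ degrees of freedom, where $I$ is the number of clusters. They supported it by simulation for two endpoints, and left open how many clusters are needed with three or more.

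The underlying problem is the recovery of inter-block information, or inference on a common normal mean. Point estimation has been studied extensively \cite{BC,Loh}. Exact tests are available for a single outcome \cite{CS} and for an entire mean vector \cite{Kifle}. Co-primary endpoints need something different: each effect must be tested separately, with the other effects as nuisance parameters. We are not aware of an earlier exact test of this kind that attains the efficiency of the MLMM, or of a lower bound that applies to all tests.

In this article, we provide both. Section~\ref{s:model} reduces the MLMM to a canonical form. Section~\ref{s:design} states upper and lower bounds on the number of clusters lost by estimating the ICCs, constructs the tests, and gives a general inequality for their power. Section~\ref{s:app} evaluates the results for a published design, and Section~\ref{s:disc} discusses what remains open. Proofs are in the Appendices.

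\section{A Canonical Form for Multivariate Outcomes in SW-CRTs}\label{s:model}

Consider $I\ge3$ clusters, $T\ge3$ periods and $N$ subjects per cluster-period. The MLMM of \cite{DTL} for the $L$ outcomes of subject $k$ in cluster $i$ and period $j$ is
\begin{equation}\label{eq:model}
Y_{ijk}=\beta_j+X_{ij}\delta+b_i+s_{ij}+\epsilon_{ijk}.
\end{equation}
Here $X_{ij}$ is the intervention indicator, and $\beta_j,\delta\in\mathbb R^L$ are unknown. The terms $b_i,s_{ij},\epsilon_{ijk}$ are independent centered normal vectors with unknown positive definite covariances $\Sigma_b,\Sigma_s,\Sigma_\epsilon$. Put $\Sigma_W=\Sigma_s+\Sigma_\epsilon/N$ and $\Sigma_B=\Sigma_W+T\Sigma_b$. The schedule enters through
\[
q_w=\sum_{i,j}(X_{ij}-\bar X_{i\cdot}-\bar X_{\cdot j}+\bar X_{\cdot\cdot})^2,\qquad
q_b=T\sum_i(\bar X_{i\cdot}-\bar X_{\cdot\cdot})^2,\qquad g=\frac{q_b}{q_w+q_b}.
\]
We allow any schedule with $q_w,q_b>0$. A \emph{standard} design has $T-1$ equally replicated sequences, switching in periods $2,\dots,T$. For it, $q_b=I(T-2)/12$ and $q_w+q_b=IT(T-2)/\{6(T-1)\}$, so $g=(T-1)/(2T)$.

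With known covariances, the generalized least squares estimator of $\delta$ has covariance
\[
\Omega=(q_w\Sigma_W^{-1}+q_b\Sigma_B^{-1})^{-1},
\]
which is equation (2) of \cite{DTL}. Let $\sigma_l^2=\Omega_{ll}$, let $R$ be the correlation matrix of $\Omega$, and let $\Phi_R$ be the distribution function of $\N(0,R)$. For a one-sided level $\alpha$, with $z=\Phi^{-1}(1-\alpha)$, the \emph{planning power} of the IU test is
\[
\Psi(\delta)=\Phi_R(\delta_1/\sigma_1-z,\dots,\delta_L/\sigma_L-z).
\]

Set $n=I-1$ and $m=n(T-2)$. The between-cluster contrasts $1_I^\perp\otimes1_T$ have dimension $n$, and the within-cluster contrasts $1_I^\perp\otimes1_T^\perp$ have dimension $n+m$. Before seeing the outcomes, fix an orthonormal basis of each space whose first vector is the normalized projection of $(X_{ij})$. Take the coordinates of the cluster-period means in these bases, and divide them by $\sqrt{q_b}$ and $\sqrt{q_w}$, respectively. This gives three matrices with independent normal rows:
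\begin{itemize}
\item $B$ ($n\times L$), the between-cluster coordinates, with row covariance $\Sigma_1=\Sigma_B/q_b$;
\item $W$ ($n\times L$), the first $n$ within-cluster coordinates, with row covariance $\Sigma_2=\Sigma_W/q_w$;
\item $W'$ ($m\times L$), the remaining within-cluster coordinates, also with row covariance $\Sigma_2$.
\end{itemize}
The first rows of $B$ and $W$ have mean $\delta$, and all other rows have mean zero.

Let $D=W-B$, $\Sigma_D=\Sigma_1+\Sigma_2$, and let $\e$ be the first unit vector of $\mathbb R^n$. The rows of $D$ are independent $\N(0,\Sigma_D)$ for every $\delta$. Since $\Omega=\Sigma_2-\Sigma_2\Sigma_D^{-1}\Sigma_2$, normal regression gives
\begin{equation}\label{eq:reg}
W=\e\delta^\top+D\Sigma_D^{-1}\Sigma_2+E,
\end{equation}
where the rows of $E$ are independent $\N(0,\Omega)$ and independent of $D$. Finally, $\Sigma_B\succeq\Sigma_W$ gives $\Sigma_D\succeq\Sigma_2/g$, and hence
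\begin{equation}\label{eq:order}
\Sigma_2\Sigma_D^{-1}\Sigma_2\preceq g\Sigma_2\preceq\frac{g}{1-g}\,\Omega .
\end{equation}

\section{Design Considerations: Power with Estimated ICCs}\label{s:design}

\subsection{The Number of Clusters Lost}

Call a test \emph{valid} if it rejects with probability at most $\alpha$ whenever some $\delta_l\le0$, for all period effects and covariances. Fix a target power $\pi$. Multiplying the number of clusters in each sequence by $\theta$ divides $\Omega$ by $\theta$, so $\Psi(\sqrt\theta\,\delta)$ is the planning power with $\theta I$ clusters. Say that a test has \emph{efficiency} $\theta\in[0,1]$ if its power is at least $\pi$ at every parameter value with $\Psi(\sqrt\theta\,\delta)\ge\pi$. Define
\[
\Delta=I\,\bigl[1-\sup\{\theta:\text{some valid test has efficiency }\theta\}\bigr].
\]
Thus $I$ actual clusters are guaranteed to be worth $I-\Delta$ clusters in the planning formula. This is a finite-sample, worst-case version of the deficiency of Hodges and Lehmann \cite{HL}. Our main result bounds it from both sides (proof in Appendices C--E).

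\begin{theorem}\label{thm:main}
Let $\alpha\ge10^{-5}$ and $0.8\le\pi\le1-\alpha$, and put $g_*=g(T-1)/(T-2+g)$. There is a constant $C$, depending only on $\alpha$ and $\pi$, such that for all $I,T,N,L$ and all schedules,
\[
g\min(L-1,I)\ \le\ \Delta\ \le\ \min\Bigl\{L+C\sqrt{L\log(2L)},\ \ g_*L+C\sqrt I\log I,\ \ gI+C\Bigr\}.
\]
In a standard design, $g=(T-1)/(2T)$ and $g_*=(T-1)^2/(2T^2-3T-1)\le1/2$.
\end{theorem}

For standard designs, Theorem~\ref{thm:main} has four consequences.
\begin{enumerate}
\item The loss is of exact order $\min(L,I)$ for every $L\ge2$. In particular, the planning formula can be attained with vanishing relative error if and only if $L/I\to0$.
\item If $L/I\to\kappa\in(0,1)$, then asymptotically $\Delta/L$ lies between $g$ and $g_*$ (Table~\ref{t:const}). If also $T\to\infty$, then $\Delta/L\to1/2$.
\item If $L>I$, then $\Delta=gI+O(1)$. In this range, discarding the between-cluster information is optimal up to a bounded number of clusters.
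\item A $t$ reference distribution cannot by itself account for the loss. In the configurations used for the lower bound only one endpoint limits the power. Using $I-2L$ degrees of freedom then raises the required effect by a factor $1+O\{1/(I-2L)\}$, which costs a bounded number of clusters when $L/I\to\kappa<1/2$. The actual loss grows linearly in $L$.
\end{enumerate}
The lower bound covers every analysis, including likelihood-based, bootstrap and Bayesian procedures, provided it is valid.

\begin{table}[ht]
\centering
\caption{Bounds on the clusters lost per endpoint in a standard design with $T$ periods.}\label{t:const}
\begin{tabular}{lcccccc}
\toprule
$T$ & 3 & 4 & 5 & 7 & 10 & $\infty$\\
\midrule
Lower constant $g$ & 0.333 & 0.375 & 0.400 & 0.429 & 0.450 & 0.5\\
Upper constant $g_*$ & 0.500 & 0.474 & 0.471 & 0.474 & 0.479 & 0.5\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Exact Tests and an Exact Power Formula}

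The three upper bounds come from three IU tests \cite{Berger}, each of which rejects when all $L$ endpoint statistics exceed their critical value. Write $t_\nu$ for the upper $\alpha$ quantile of Student's distribution with $\nu$ degrees of freedom. When $L<n$, let $P$ be the orthogonal projector onto the columns of $D$, and let $H=\e^\top P\e$.

\paragraph{The regression test} ($I\ge L+3$). Regress each column of $W$ on $\e$ and the columns of $D$ by ordinary least squares. Compare the usual $t$ statistic for the coefficient of $\e$ with $t_{I-L-2}$.

\paragraph{The averaged test} ($I\ge L+2$). With $\hat\Sigma_2=W'^\top W'/m$, compute
\[
F=W-D(D^\top D)^{-1}\bigl\{g_*D^\top W+(1-g_*)(n-L)\hat\Sigma_2\bigr\},\qquad
\mathcal T_l=\frac{F_{1l}}{\{\sum_{j\ge2}F_{jl}^2/(n-1)\}^{1/2}}.
\]
This averages two estimators of the regression coefficient in \eqref{eq:reg}. Reject if every $\mathcal T_l>t_{I-2}$ and $\{1+t_{I-2}^2/(n-1)\}H\le1$. The last condition is needed only to cover negative effects.

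\paragraph{The within-cluster test.} Divide each entry of the first row of $W$ by the root mean square of the other $n+m-1$ entries in that column of $W$ and $W'$. Compare with $t_{n+m-1}$.

\medskip
Pairing the rows of two samples is due to Scheff\'e \cite{Scheffe}. The regression test combines this device with Rao's covariance adjustment \cite{Rao}. The averaged test uses L\"auter's observation that weights computed from a total cross-product matrix preserve a Student distribution \cite{Lauter}.

To describe power, let $Z\sim\N(0,R)$, and independently let $Q$ be Wishart with $\nu$ degrees of freedom and scale matrix $R$. Define
\[
\Pi_\nu(\mu;R)=\Pp\bigl(\mu_l+Z_l>t_\nu\sqrt{Q_{ll}/\nu}\ \text{ for all }l\bigr).
\]

\begin{theorem}\label{thm:exact}
All three tests are valid. Moreover:
\begin{enumerate}
\item[(a)] When $\delta_l=0$, the $l$-th regression statistic has exactly the Student distribution with $\nu=I-L-2$ degrees of freedom. The power of the regression test is exactly
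\[
\E\,\Pi_\nu\bigl(\sqrt{1-H}\,(\delta_l/\sigma_l)_{l\le L};R\bigr),\qquad H\sim\mathrm{Beta}\bigl(\tfrac L2,\tfrac{I-L-1}2\bigr).
\]
\item[(b)] When $\delta_l=0$, $\mathcal T_l$ has exactly the Student distribution with $I-2$ degrees of freedom.
\end{enumerate}
Both null distributions hold whatever the other effects and the covariances are.
\end{theorem}

Theorem~\ref{thm:exact} (proof in Appendix A) shows that the exact power of the regression test depends on the ICCs only through $\Omega$. It therefore needs no inputs beyond those of the usual calculation. Inverting the regression statistics also gives exact confidence intervals for each effect.

\subsection{A Bound for Separately Studentized Statistics}

The probability $\Pi_\nu$ is the power of co-primary $t$ tests in any normal linear model, including individually randomized trials. It is usually evaluated by simulating the Wishart matrix \cite{Sozu}. For one endpoint, Guenther's approximate rule \cite{Guenther} adds a bounded number of observations to the known-variance sample size. With many endpoints it is less clear that this suffices, since the largest of the $L$ estimated variances grows with $L$. The next result shows that it does (proof in Appendix B).

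\begin{theorem}\label{thm:stud}
Let $\alpha<1/2$, $\nu\ge1$ and $\lambda_\nu=(1+2t_\nu^2/\nu)^{1/2}$. For every $L$, every nonsingular correlation matrix $R$ and every $\mu\in\mathbb R^L$,
\[
\Pi_\nu(\mu;R)\ \ge\ \Phi_R\Bigl(\frac{\mu_1-t_\nu}{\lambda_\nu},\dots,\frac{\mu_L-t_\nu}{\lambda_\nu}\Bigr)
\]
whenever the right side exceeds $1/2$.
\end{theorem}

Both $\lambda_\nu$ and $t_\nu/z$ are $1+O(1/\nu)$, and neither involves $L$ or $R$. Estimating the $L$ standard errors thus costs a bounded number of clusters. The term that is linear in $L$ in Theorem~\ref{thm:main} comes from estimating the weights.

\subsection{Extension to Closed Cohorts}

A closed cohort adds a subject effect with covariance $\Sigma_\gamma$ to \eqref{eq:model}. This adds $T\Sigma_\gamma/N$ to $\Sigma_B$ and leaves the rest of Section~\ref{s:model} unchanged, so the tests and the upper bounds carry over. The lower bound carries over by taking $\Sigma_\gamma$ in Appendix C to be a small multiple of $\Sigma_W$ and subtracting $\Sigma_\gamma/N$ from $\Sigma_b$.

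\section{Application to a Trial Design}\label{s:app}

The shared decision-making example of \cite{DTL} has $I=16$, $T=5$ and $L=2$, so $g=2/5$. The regression test has exactly $12$ degrees of freedom, the same number as the rule $I-2L$. Its power follows from Theorem~\ref{thm:exact}(a) with $H\sim\mathrm{Beta}(1,13/2)$. Its effect estimator has covariance $\Omega\,\E(1-H)^{-1}=13\Omega/11$. The averaged test has $14$ degrees of freedom, and the unavoidable loss is at least $0.4$ of a cluster.

Suppose instead that nine subscales were modelled jointly in the same design. The rule $I-2L$ is then undefined, while the two tests have $5$ and $14$ degrees of freedom. By Theorem~\ref{thm:main}, no valid analysis can guarantee more than the planning power of $12.8$ clusters. These figures are evaluations of the theorems, and we report no simulations.

\section{Discussion}\label{s:disc}

We have bounded the cost of estimating the ICCs in a multivariate SW-CRT over all valid tests. When $L$ is a fixed fraction of $I$, the leading constants in the two bounds differ by the factor $(T-1)/(T-2+g)$. We have not closed this gap for fixed $T$. The constant $C$ is not optimized, and the second upper bound is informative only for large $I$. A specific small trial should be planned from the exact formula in Theorem~\ref{thm:exact}(a).

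The lower bound is a worst case. It arises when the other endpoints vary mainly between clusters and are strongly related to the first, and the loss can be smaller at other ICC values. It measures the cost of attaining the joint-model variance $\Omega$. A trial that analyses each outcome separately should be planned with the univariate variances instead.

Our results assume normality, equal cluster-period sizes and constant intervention effects. The regression and averaged tests depend on the chosen bases, which must be prespecified. We have not determined the exact size of the maximum likelihood Wald test. It would be useful to match the present guarantees with a test that does not depend on a basis and allows unequal cluster sizes.

\appendix
\section{Proof of Theorem~\ref{thm:exact}}

Given $D$, equation \eqref{eq:reg} is a multivariate normal linear model with $L+1$ regressors. The estimated coefficient of $\e$ is $\N(\delta,\Omega/(1-H))$. The residual cross-product matrix is independent of it, and is Wishart with $n-L-1$ degrees of freedom and scale $\Omega$. The column space of $D$ is uniformly distributed, so $H\sim\mathrm{Beta}(L/2,(n-L)/2)$. This proves (a). The regression and within-cluster statistics are conditionally noncentral $t$ variables whose noncentrality has the sign of $\delta_l$, so both tests are valid.

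The column $F_l$ depends only on $(W_l,D,\hat\Sigma_2)$. For an orthogonal matrix $O$, replacing $(W_l,D)$ by $(OW_l,OD)$ replaces $F_l$ by $OF_l$. If $\delta_l=0$, the rows of $(W_l,D)$ are independent, identically distributed, centered normal and independent of $\hat\Sigma_2$. Hence $F_l$ is spherically distributed, and it is almost surely nonzero. This proves (b).

In general, $F_l=F_l^0+\delta_l(I_n-g_*P)\e$, where $F_l^0$ has the null distribution. Let $c^2=t_{I-2}^2/(n-1)$. The event $\mathcal T_l>t_{I-2}$ says that $F_l$ lies in the open convex cone $\{x:x_1>c|x_{-1}|\}$. If $(1+c^2)H\le1$, then
\[
(1-g_*H)^2\ge(1-H)^2\ge c^2H(1-H)\ge c^2g_*^2H(1-H),
\]
so $(I_n-g_*P)\e$ lies in the closure of the cone. For $\delta_l\le0$, rejection therefore implies that $F_l^0$ lies in the cone, which has probability $\alpha$. \qed

\section{Proof of Theorem~\ref{thm:stud}}

Throughout, $\gamma$ is a standard normal variable and $\phi$ its density. We use four known results.
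\begin{itemize}
\item[(E)] \emph{Ehrhard's inequality} \cite{Ehrhard}. If $K$ is convex and $G$ is a standard normal vector, then $y\mapsto\Phi^{-1}\Pp\{(G,y)\in K\}$ is concave where it is finite.
\item[(I)] \emph{Gaussian isoperimetry} \cite{Borell}. Enlarging a set by Euclidean distance $x$ raises $\Phi^{-1}$ of its standard normal measure by at least $x$. In particular, $\Phi^{-1}\Phi_R(y+x1_L)\ge\Phi^{-1}\Phi_R(y)+x$ for $x\ge0$.
\item[(S)] \emph{Slepian's inequality} \cite{Slepian}. For centered normal vectors with the same variances, lower orthant probabilities increase with the covariances.
\item[(F)] \emph{Comparison above the median} \cite[Corollary 2.2]{Fogarty}. Let $X,Y$ be centered normal vectors, possibly singular, with $\operatorname{cov}X\preceq\operatorname{cov}Y$. If $K$ is closed and convex and $\Pp(Y\in K)\ge1/2$, then $\Pp(X\in K)\ge\Pp(Y\in K)$.
\end{itemize}

\begin{lemma}\label{lem}
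Let $f=\Phi\circ\psi$, where $\psi:\mathbb R\to\mathbb R$ is concave and nonincreasing. Let $q$ be convex, nondecreasing, nonconstant and $1$-Lipschitz, with $\E q(\gamma)=0$. If $\E f(\gamma)>1/2$, then $\E f(q(\gamma))\ge\E f(\gamma)$.
\end{lemma}

\begin{proof}
Let $\omega_s$ be a standard Brownian motion, and put
\[
U(s,x)=\E f(x+\sqrt{1-s}\,\gamma),\qquad p(s,y)=\E q(y+\sqrt{1-s}\,\gamma),\qquad M_s=p(s,\omega_s).
\]
The function $J(s)=\E U(s,M_s)$ is continuous on $[0,1]$, with $J(0)=\E f(\gamma)$ and $J(1)=\E f(q(\gamma))$. By It\^o's formula, for $0<s<1$,
\[
J'(s)=-\tfrac12\E\bigl[\{1-p_y(s,\omega_s)^2\}U_{xx}(s,M_s)\bigr].
\]
It suffices to show that $J'(s)\ge0$ whenever $J(s)\ge1/2$. Fix such an $s$ and write $U=U(s,\cdot)$.

The function $p(s,\cdot)$ is convex and strictly increasing with slope at most one. Hence $1-p_y^2$ is a nonnegative nonincreasing function of $M_s$, that is, a mixture of indicators $1\{M_s\le x_0\}$ with $x_0\le\infty$. We show that $\E[U''(M_s)1\{M_s\le x_0\}]\le0$ for every $x_0$.

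By (E), $U=\Phi\circ\psi_s$ with $\psi_s$ smooth, concave and nonincreasing. Since $U''=\phi(\psi_s)(\psi_s''-\psi_s\psi_s'^2)$, the claim is immediate if $x_0$ is finite and $\psi_s(x_0)\ge0$. Otherwise, let $\tilde\psi$ agree with $\psi_s$ up to $x_0$ and follow the tangent line afterwards (take $\tilde\psi=\psi_s$ if $x_0=\infty$). Then $\tilde U=\Phi\circ\tilde\psi\ge U$, and $\tilde U''\ge0$ beyond $x_0$.

Put $k(a)=\E\tilde U(M_s+a)$. The map $(y,a)\mapsto\tilde\psi(p(s,y)+a)$ is concave, so $\Phi^{-1}\circ k$ is concave by (E). Also $k(0)\ge J(s)\ge1/2$, and therefore $k''(0)\le0$. As $M_s$ has a density and $\tilde U'$ is Lipschitz, $k''(0)=\E\tilde U''(M_s)$. Thus
\[
\E[U''(M_s)1\{M_s\le x_0\}]\le\E\tilde U''(M_s)\le0.\qedhere
\]
\end{proof}

Write $t=t_\nu$ and $c=t/\sqrt\nu$. Choose unit vectors $u_l$ with Gram matrix $R$, and a $\nu\times L$ standard normal matrix $G$. Then
\[
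\Pi_\nu=\Pp(c|Gu_l|+Z_l\le\mu_l\text{ for all }l),
\]
with $Z\sim\N(0,R)$ independent of $G$. Suppose that $p_0=\Phi_R((\mu-t1_L)/\lambda_\nu)>1/2$. All auxiliary normal variables below are independent.

\emph{Step 1.} The covariance $(1+c^2)R+c^21_L1_L^\top$ dominates $\lambda_\nu^2R$ entrywise and has the same diagonal. Put
\[
f(x)=\Pp(\sqrt{1+c^2}\,Z_l+cx\le\mu_l-t\text{ for all }l).
\]
Then (S) gives $\E f(\gamma)\ge p_0$.

\emph{Step 2.} Let $h\sim\N(0,I_\nu)$. By (E) and (I), the function $x\mapsto\Phi^{-1}\Pp(|h|\le x)$ is concave with slope at least one. So $|h|-\E|h|$ is distributed as $q(\gamma)$ for a function $q$ as in Lemma~\ref{lem}. By (E), $f$ also has the required form. Since $\E|h|\le\sqrt\nu$ and $f$ is decreasing,
\[
\Pp(c|h|+\sqrt{1+c^2}\,Z_l\le\mu_l\text{ for all }l)=\E f(|h|-\sqrt\nu)\ge\E f(\gamma)\ge p_0.
\]

\emph{Step 3.} We use the comparison of Chevet and Gordon \cite{Gordon}. For unit vectors $v\in\mathbb R^\nu$, define
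\[
A_{v,l}=c\,v^\top Gu_l+Z_l+c\gamma,\qquad A'_{v,l}=c\,v^\top h+\sqrt{1+c^2}\,Z_l.
\]
At indices $(v,l)$ and $(v',l')$, the covariance of $A$ exceeds that of $A'$ by $c^2(1-v^\top v')(1-R_{ll'})\ge0$, and the variances are equal. Apply (S) to finite sets increasing to a dense set of $v$'s. With Step 2 this gives
\[
\Pp(c|Gu_l|+Z_l+c\gamma\le\mu_l\text{ for all }l)\ge p_0.
\]

\emph{Step 4.} The last event is closed and convex in $(G,Z,\gamma)$, and its probability exceeds $1/2$. By (F), replacing $\gamma$ by $0$ cannot lower the probability. Hence $\Pi_\nu\ge p_0$. \qed

\section{The Lower Bound in Theorem~\ref{thm:main}}

Assume $L\ge2$, and suppose that a valid test has efficiency $\theta>0$. Put $z_\pi=\Phi^{-1}(\pi)$ and $v_0=(z+z_\pi)^2$. Fix any $d>0$ with $\theta d^2(q_w+q_b)>v_0$. Then fix $\tau>1$ with $\theta d^2(q_w+q_b/\tau^2)>v_0$.

\emph{A submodel.} For $\xi\in\mathbb R^{L-1}$ and $\varepsilon>0$, take
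\[
\Sigma_W=\begin{pmatrix}1&0\\0&\varepsilon I_{L-1}\end{pmatrix},\qquad
\Sigma_B=\begin{pmatrix}\tau^2+|\xi|^2&\xi^\top\\ \xi&I_{L-1}\end{pmatrix}.
\]
Set $\Sigma_s=\Sigma_\epsilon/N=\Sigma_W/2$ and $T\Sigma_b=\Sigma_B-\Sigma_W$. Let $\delta=(\delta_1,1,\dots,1)^\top$ with $\delta_1\in\{0,d\}$, and $\beta_j=-\bar X_{\cdot j}\delta$.

Fix $K<\infty$. For small $\varepsilon$, the matrix $\Sigma_b$ is positive definite for all $|\xi|\le K$. As $\varepsilon\to0$, uniformly on this ball, $\Omega_{11}\to(q_w+q_b/\tau^2)^{-1}$ and $\Omega_{ll}\to0$ for $l\ge2$. We may therefore fix $\varepsilon$ so that, for all $|\xi|\le K$, the test has size at most $\alpha$ at $\delta_1=0$ and power at least $\pi$ at $\delta_1=d$.

Let $y\in\mathbb R^I$ contain $\sqrt T$ times the cluster means of endpoint 1. Let the $I\times(L-1)$ matrix $M$ contain the same quantities for the other endpoints, minus their known expectations. Then $M$ has independent standard normal entries, and
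\[
y\mid M\sim\N(\delta_1u+M\xi,\ \tau^2I_I),\qquad u_i=\sqrt T(\bar X_{i\cdot}-\bar X_{\cdot\cdot}),\qquad|u|^2=q_b.
\]
Independently, $W_{11}\sim\N(\delta_1,1/q_w)$. The remaining data are independent of $(y,M,W_{11})$, and their law does not involve $(\delta_1,\xi)$. This description defines a law for every $\xi$.

\emph{Averaging over $\xi$.} Give $\xi$ the prior $\N(0,s^2I_{L-1})$. Given $M$, the log likelihood ratio of $\delta_1=d$ to $\delta_1=0$ has null law $\N(-V/2,V)$, where
\[
V=d^2\{q_w+u^\top(\tau^2I_I+s^2MM^\top)^{-1}u\}.
\]
Put $\rho=\phi(z_\pi)/\phi(z)\ge1$ and $h(v)=\E(e^{\sqrt v\gamma-v/2}-\rho)_+$. By the Neyman--Pearson argument, average power minus $\rho$ times average size is at most $\E h(V)$. This bound involves neither $K$ nor $\varepsilon$. Letting $K\to\infty$ gives
\begin{equation}\label{eq:np}
\E h(V)\ge\pi-\rho\alpha=h(v_0).
\end{equation}

\emph{A tangent bound.} Differentiation gives
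\[
h'(v)=\frac{\phi(\sqrt v/2-\log\rho/\sqrt v)}{2\sqrt v},\qquad
\frac{2v\,h''(v)}{h'(v)}=\frac{(\log\rho)^2}{v}-\frac v4-1.
\]
So $h$ is convex on an initial interval, possibly empty, and concave afterwards. The last expression equals $-zz_\pi-1$ at $v_0$, so $v_0$ lies in the concave part. The tangent at $v_0$ therefore lies above $h$ on $[0,\infty)$ provided it does so at $0$, where $h(0)=0$. Its value there is
\[
\phi(z_\pi)\Bigl\{\frac{\Phi(z_\pi)}{\phi(z_\pi)}-\frac{z_\pi}2-\frac\alpha{\phi(z)}-\frac z2\Bigr\}.
\]
The function $\Phi(x)/\phi(x)-x/2$ increases for $x>0$ and exceeds $2.4$ at $x=0.84$. Also $\alpha/\phi(z)+z/2\le1/z+z/2<2.4$ for $0.84\le z\le4.27$. Our assumptions give $0.84\le z_\pi\le z\le4.27$, so the value is positive. Hence \eqref{eq:np} implies $\E V\ge v_0$.

\emph{Conclusion.} As $s\to\infty$, $V$ decreases to $d^2(q_w+|u_\perp|^2/\tau^2)$, where $u_\perp$ is the component of $u$ orthogonal to the columns of $M$. By rotation invariance, $\E|u_\perp|^2=q_b\{1-\min(L-1,I)/I\}$. Thus
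\[
v_0\le d^2(q_w+q_b)\{1-g\min(L-1,I)/I\}.
\]
Letting $d^2$ decrease to $v_0/\{\theta(q_w+q_b)\}$ gives $\theta\le1-g\min(L-1,I)/I$. \qed

\section{The First and Third Upper Bounds in Theorem~\ref{thm:main}}

For a given $\theta$, write $\mu^0_l=\sqrt\theta\,\delta_l/\sigma_l$. We must show that the power is at least $\pi$ whenever $\Phi_R(\mu^0-z1_L)\ge\pi$. This condition implies $\mu_l^0\ge z>0$.

There is a constant $C_0=C_0(\alpha)$ such that $\lambda_\nu$ and $t_\nu/z$ are at most $1+C_0/\nu$ for all $\nu\ge1$. Consequently, if $\nu\ge k\ge1$, $x\ge0$ and $C_1=C_0+(1+C_0)x/z$, then
\begin{equation}\label{eq:scale}
\frac{(1+C_1/k)\mu_l^0-t_\nu}{\lambda_\nu}\ge\mu_l^0-z+\frac xk .
\end{equation}

\emph{The within-cluster test.} Here $\nu=n+m-1\ge n$. Take $x=0$ and $k=n$ in \eqref{eq:scale}, and let $\theta=(1-g)(1+C_0/n)^{-2}$. Put $\bar\sigma_l=\sigma_l/\sqrt{1-g}$. By \eqref{eq:scale}, the set
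\[
\{y:\lambda_\nu y_l\le\delta_l-t_\nu\bar\sigma_l\text{ for all }l\}
\]
has probability at least $\pi$ under $\N(0,\Omega/(1-g))$. By \eqref{eq:order} and (F), the same holds under $\N(0,\Sigma_2)$. Since $(\Sigma_2)_{ll}\le\bar\sigma_l^2$, Theorem~\ref{thm:stud} shows that the power is at least $\pi$. Hence $\Delta\le I(1-\theta)\le gI+3C_0$.

\emph{The regression test.} We first need two estimates. Let $\chi_\nu^2$ be a chi-squared variable independent of $\gamma$. The density $p$ of $t_\nu\chi_\nu/\sqrt\nu+\gamma$ satisfies
\[
yp(y)\le\sup_a a\phi(a)+t_\nu\phi(0)\le(1+t_1)/2.
\]
For $\mu\ge0$ and $0<a\le1$, a union bound over endpoints then gives
\begin{equation}\label{eq:lip}
\Pi_\nu(\mu;R)-\Pi_\nu(a\mu;R)\le L\min\Bigl\{1,\frac{1+t_1}2\log\frac1a\Bigr\}\le2L(1+t_1)(1-a).
\end{equation}

Next, $\E H^j=\prod_{i<j}(L+2i)/(n+2i)\le n^{-j}\E(\chi_L^2)^j$. So $nH$ obeys the Chernoff bound for $\chi^2_L$ \cite{LM}:
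\[
\Pp(nH\ge L+2\sqrt{Ly}+2y)\le e^{-y}.
\]
Let $y_0=2\log(2L)$ and $j_0=L+2\sqrt{Ly_0}+2y_0$. Integrating the tail gives
\[
\E(nH-j_0)_+\le(\sqrt L+2)e^{-y_0}\le1/L.
\]

Put $k=n-j_0$ and $x=2(1+t_1)/\phi(z_\pi+1)$. If $k<x$, the claimed bound follows from $\Delta\le I<j_0+x+1$. Otherwise $\nu=n-L-1\ge k\ge1$. Take $\theta=(k/n)(1+C_1/k)^{-2}$ and $\mu_l=\sqrt{k/n}\,\delta_l/\sigma_l=(1+C_1/k)\mu_l^0$. By Theorem~\ref{thm:stud}, \eqref{eq:scale} and (I),
\[
\Pi_\nu(\mu;R)\ge\Phi(z_\pi+x/k)\ge\pi+2(1+t_1)/k.
\]
By Theorem~\ref{thm:exact}(a), the power is $\E\Pi_\nu(a\mu;R)$ with $a^2=n(1-H)/k$. Since $(1-a)_+\le(nH-j_0)_+/k$ and $\Pi_\nu$ increases in $\mu$, \eqref{eq:lip} shows that the power is at least $\Pi_\nu(\mu;R)-2(1+t_1)/k\ge\pi$. Finally, $I\theta\ge k-2C_1$, so
\[
\Delta\le j_0+1+2C_1\le L+C\sqrt{L\log(2L)}.\qquad\qed
\]

\section{The Second Upper Bound in Theorem~\ref{thm:main}}

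Put $\ell=\log n$. We may assume that $n$ exceeds a constant depending on $(\alpha,\pi)$. We may also assume $n-L\ge\sqrt n\,\ell$, since otherwise the third bound and $g\le g_*$ suffice. We analyse the averaged test. Write
\[
\kappa=L/n,\qquad w=1-g_*,\qquad r=g/(1-g),\qquad v=1-g_*\kappa.
\]
The definition of $g_*$ is equivalent to
\begin{equation}\label{eq:w}
w\{1+r+r/(T-2)\}=1 .
\end{equation}
In particular, $w^2(1+r)\le1$.

Let $\tilde D=D\Sigma_D^{-1/2}$, which has independent standard normal entries, and let $S=\tilde D^\top\tilde D$. Put $\Lambda=\Sigma_2^{1/2}\Sigma_D^{-1/2}$ and $\Gamma=\Lambda^\top\Sigma_2^{1/2}$. By \eqref{eq:order},
\[
\|\Lambda\|^2\le g,\qquad\Gamma^\top\Gamma\preceq g\Sigma_2\preceq r\Omega .
\]
Write $\hat\Sigma_2=\Sigma_2^{1/2}(I_L+\Xi)\Sigma_2^{1/2}$. By \eqref{eq:reg}, $F=F^0+(I_n-g_*P)\e\delta^\top$, where
\begin{equation}\label{eq:F0}
F^0=(I_n-g_*P)E+w\tilde D\bigl\{\Gamma-(n-L)S^{-1}(\Gamma+\Lambda^\top\Xi\Sigma_2^{1/2})\bigr\}.
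\end{equation}

We use two standard Wishart facts \cite[Section 3.2]{Muirhead}. First, let $S_0$ be standard Wishart with $j\ge L$ degrees of freedom, and let $u$ be a fixed unit vector. Then
\begin{equation}\label{eq:wish}
S_0^{-1}u=\frac{u+G_\perp/\sqrt{A'}}{A},\qquad u^\top S_0u=A+A''.
\end{equation}
Here $A\sim\chi^2_{j-L+1}$, $A'\sim\chi^2_{j-L+2}$ and a standard normal vector $G_\perp$ on $u^\perp$ are independent, and $A''\sim\chi^2_{L-1}$. Second, for a vector $x$ independent of $\Xi$,
\begin{equation}\label{eq:xi}
\Xi x=\zeta x+\frac{\chi_m}{m}|x|G,\qquad\zeta=\frac{\chi_m^2}m-1-\frac{\chi_m}{m}\frac{G^\top x}{|x|},
\end{equation}
where $G\sim\N(0,I_L)$, $\chi_m$ and $x$ are independent. We enlarge the probability space when needed for these representations.

Every $O(\cdot)$ statement below holds simultaneously for all $l$, outside an event of probability $O(1/n)$, with constants depending at most on $\alpha$. Each follows from Gaussian concentration and a union bound over $O(n)$ events. In particular, $\chi_j=\sqrt j+O(\sqrt\ell)$. Since $m\ge n$, we have $\zeta=O(\sqrt{\ell/n})$.

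\emph{Step 1: numerators.} Let $d=\tilde D^\top\e\sim\N(0,I_L)$ and $y=(n-L)S^{-1}d$. By \eqref{eq:F0},
\[
F^{0\top}\e=\{w^2+(1-w^2)(1-H)\}^{1/2}Z+w\Gamma^\top(d-y)-w\Sigma_2^{1/2}\Xi\Lambda y,
\]
where $Z\sim\N(0,\Omega)$ is independent of $(D,\Xi)$. Apply \eqref{eq:wish} to $S_0=S-dd^\top$, which is independent of $d$. This gives
\[
y=\frac{n-L}{A+|d|^2}\Bigl(d+\frac{|d|G_\perp}{\sqrt{A'}}\Bigr),\qquad1-H=\frac A{A+|d|^2},
\]
with $A\sim\chi^2_{n-L}$ and $A'\sim\chi^2_{n-L+1}$. Thus $\sqrt{1-H}=\sqrt{1-\kappa}+O(\sqrt{\ell/n})$.

Complete $G_\perp$ to a vector $G_1\sim\N(0,I_L)$ independent of $d$. Then
\[
y=y_0+\zeta_1d+\zeta_2G_1,\qquad y_0=(1-\kappa)d+\sqrt{\kappa(1-\kappa)}\,G_1,\qquad\zeta_1,\zeta_2=O(\sqrt{\ell/n}).
\]
Here $y_0\sim\N(0,(1-\kappa)I_L)$ and $d-y_0\sim\N(0,\kappa I_L)$. Let $a^2=\E|\Lambda y_0|^2\le gL(1-\kappa)$. Since $|y-y_0|=O(\sqrt\ell)$, we have $|\Lambda y|=a+O(\sqrt{g\ell})$. Equation \eqref{eq:xi} gives
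\[
\Sigma_2^{1/2}\Xi\Lambda y=\zeta\Gamma^\top y+\frac{\chi_m}{m}|\Lambda y|\,\Sigma_2^{1/2}G_2,
\]
where $G_2\sim\N(0,I_L)$ is independent of $(d,G_1,Z)$.

The $l$-th coordinates of $Z$, $w\Gamma^\top d$, $w\Gamma^\top G_1$ and $w\sqrt g\,\Sigma_2^{1/2}G_2$ have variance at most $\sigma_l^2$, so they are $O(\sigma_l\sqrt\ell)$. It follows that $F^0_{1l}=Z^*_l+O(\sigma_l\ell/\sqrt n)$, where
\[
Z^*=(1-\kappa+\kappa w^2)^{1/2}Z+w\Gamma^\top(d-y_0)-wa\,m^{-1/2}\Sigma_2^{1/2}G_2.
\]
This vector is centered normal. By \eqref{eq:w},
\begin{equation}\label{eq:cov}
\operatorname{cov}Z^*\preceq\Bigl\{1-\kappa+\kappa w^2\Bigl(1+r+\frac r{T-2}\Bigr)\Bigr\}\Omega=v\Omega.
\end{equation}

\emph{Step 2: denominators.} Let $\Gamma_l$ and $x_l$ be the $l$-th columns of $\Gamma$ and $\Sigma_2^{1/2}$. By \eqref{eq:F0}, $|F^0_l|^2=|(I_n-P)E_l|^2+w^2|M_l|^2$, where
\[
M_l=S^{-1/2}\tilde D^\top E_l+\{S^{1/2}-(n-L)S^{-1/2}\}\Gamma_l-(n-L)S^{-1/2}\Lambda^\top\Xi x_l.
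\]
We need three bounds on $S$.
\begin{enumerate}
\item The least singular value of $\tilde D$ is at least $\sqrt n-\sqrt L-\sqrt{2\ell}$ with probability at least $1-1/n$ \cite[Theorem II.13]{DS}. For large $n$ this exceeds $(n-L)/(4\sqrt n)$, so $(n-L)^2\|S^{-1}\|\le16n$.
\item Each diagonal entry of $S^{-1}$ is the reciprocal of a $\chi^2_{n-L+1}$ variable. Hence $(n-L)^2\tr S^{-1}\le n\{L+O(\sqrt{n\ell})\}$.
\item By \eqref{eq:wish} with $u=\Gamma_l/|\Gamma_l|$,
\[
|\{S^{1/2}-(n-L)S^{-1/2}\}\Gamma_l|^2=|\Gamma_l|^2\Bigl\{A''+\frac{(A-n+L)^2}A\Bigr\}\le r\sigma_l^2\{L+O(\sqrt{n\ell})\}.
\]
\end{enumerate}
Expand $\Xi x_l$ by \eqref{eq:xi}. Since $\Lambda^\top x_l=\Gamma_l$, the $\zeta$ term contributes a vector of norm $O(\sigma_l\sqrt{r\ell})$ to $M_l$, by bound 1. Given $(D,\chi_m)$, the rest of $M_l$ is normal. Its mean is the vector in bound 3, and its covariance is at most
\[
\sigma_l^2\bigl\{I_L+r(\chi_m/m)^2(n-L)^2S^{-1}\bigr\}.
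\]
This matrix has norm $O\{(1+r)\sigma_l^2\}$, and bound 2 controls its trace. Concentration of the norm of a normal vector and \eqref{eq:w} give
\[
w^2|M_l|^2\le\sigma_l^2\Bigl\{w^2\Bigl(1+r+\frac r{T-2}\Bigr)L+O(\sqrt{n\ell})\Bigr\}=\sigma_l^2\{wL+O(\sqrt{n\ell})\}.
\]
Also $|(I_n-P)E_l|^2=\sigma_l^2\{n-L+O(\sqrt{n\ell})\}$. Hence
\[
|F_l^0|^2\le n\sigma_l^2\{v+O(\sqrt{\ell/n})\}.
\]

\emph{Step 3: power.} Let $0<\theta\le v$ and suppose $\Psi(\sqrt\theta\,\delta)\ge\pi$. Then $\sigma_l\le\sqrt v\,\delta_l/z$. The effect adds $(1-g_*H)\delta_l=\{v+O(\sqrt{\ell/n})\}\delta_l$ to $F^0_{1l}$. It adds a vector of norm at most $\delta_l$ to the other rows. By Steps 1 and 2, the numerator of $\mathcal T_l$ is $v\delta_l+Z_l^*+O(\delta_l\ell/\sqrt n)$, and the denominator is at most $\sqrt v\,\sigma_l+O(\delta_l\ell/\sqrt n)$.

Moreover, $t_{I-2}=z+O(1/n)$. The condition on $H$ in the test holds for large $n$, because $1-H\ge(1-\kappa)/2\ge\ell/(2\sqrt n)$. So there is a constant $C_2$ such that, outside an event of probability $O(1/n)$, the test rejects whenever
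\[
-Z_l^*\le(v-C_2\ell/\sqrt n)\delta_l-z\sqrt v\,\sigma_l\quad\text{for all }l.
\]

Take $\theta=v-2(C_2+1)\ell/\sqrt n$. If this is not positive, then $\Delta\le I\le I(1-\theta)$ trivially. Otherwise, $\sqrt{v\theta}\le(v+\theta)/2$ and $\delta_l\ge z\sqrt v\,\sigma_l$. So the right side above is at least $\sqrt v\,\sigma_l(\mu_l^0-z+z\ell/\sqrt n)$. By \eqref{eq:cov}, (F) and (I), the power is at least
\[
\Phi(z_\pi+z\ell/\sqrt n)-O(1/n),
\]
which exceeds $\pi$ for large $n$. In either case,
\[
\Delta\le I(1-\theta)\le g_*L+C\sqrt I\log I.\qquad\qed
\]

\end{document}
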